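\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Dv}{{\rm div}}
\renewcommand{\O}{\Omega}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\title[Uniqueness for the Navier-Stokes-Vlasov Equations]{Uniqueness of Weak Solutions to the Navier-Stokes-Vlasov Equations in Non-Convex Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the incompressible Navier-Stokes-Vlasov equations in a bounded planar domain, with no slip for the fluid and specular reflection for the particles. The finite energy weak solution is shown to be unique in every smooth domain whose curvature vanishes only to finite order, in particular in every analytic domain. No convexity or smallness is assumed. The initial fluid velocity is in $L^2$, and the initial distribution is bounded with compact support.
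\end{abstract}
\maketitle

\section{Introduction}
A spray is a cloud of droplets or grains carried by a fluid. When the particles are small and numerous, they are described by a kinetic equation, coupled to the fluid through the drag force. Most sprays are confined by walls, and these walls are seldom convex. It is therefore a basic question whether the model determines the motion in a container of general shape.

This paper answers the question in two dimensions, for the system
\begin{equation}\label{1.1}
\begin{split}
&u_t+(u\cdot\nabla)u+\nabla\pi-\Delta u=-\int_{\R^2}(u-v)f\,dv,\qquad \Dv\, u=0,\\
&f_t+v\cdot\nabla_xf+\Dv_v((u-v)f)=0 .
\end{split}
\end{equation}
Here $x$ lies in a smooth bounded domain $\O\subset\R^2$, $u$ and $\pi$ are the velocity and pressure of the fluid, and $f(t,x,v)\ge0$ is the distribution of the particles. We prescribe
\begin{equation}\label{1.2}
u(0,x)=u_0(x),\qquad f(0,x,v)=f_0(x,v),
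\end{equation}
and, with $\nu$ the outward normal and $v^*=v-2(v\cdot\nu)\nu$,
\begin{equation}\label{1.3}
u=0,\qquad f(t,x,v)=f(t,x,v^*)\qquad\text{for }x\in\partial\O .
\end{equation}

Global weak solutions were constructed in \cite{H} for a Stokes fluid, in \cite{BDGM} on the torus, and in \cite{AB,Y} in bounded domains. Han-Kwan, Miot, Moussa and Moyano \cite{HMMM} proved uniqueness on $\R^2$ and $\mathbb T^2$, by comparing characteristics in the manner of Loeper \cite{Lo}. On the torus, uniqueness fails below the energy class \cite{Li}.

For \eqref{1.1}-\eqref{1.3}, uniqueness was stated by Yu \cite[Theorem 2.2]{Y}, for $u_0\in H^1$ and $f_0$ with a sixth moment. The argument in Section 4.2 of that paper does not prove it. It applies the inequality $\|\int \bar f\,dv\|_{L^3}^3\le C\iint|v|^4\bar f$, valid for bounded nonnegative functions, to a difference $\bar f=f_1-f_2$, for which the right side may be zero or negative. It then uses this cubic inequality as a linear one. The later paper \cite{HMMM} cites \cite{Y} for existence and treats uniqueness as open. We know of no proof in any domain with a curved reflecting wall.

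The obstacle is the geometry of the reflected trajectories. Along a convex arc a particle may bounce arbitrarily often. A grazing reflection on a concave arc makes the flow non-Lipschitz. Near an inflection point a single trajectory does both. The uniqueness theorems for the Vlasov-Poisson system with specular reflection in bounded domains \cite{HV,CI} avoid this by assuming convexity. In non-convex domains Kim and Lee \cite{KL1,KL2} have treated the Boltzmann equation, where the trajectories do not depend on the solution.

We prove uniqueness in all domains of finite type, allowing concave arcs, holes, inflection points and flat points. The main step is a pointwise estimate. Over a short time, a perturbation of the force is amplified along a trajectory by at most $C/\theta$, where $\theta$ is the smallest normal velocity at its reflections, however many reflections there are. The proof is guided by Lazutkin's adiabatic invariant \cite{La}. Since $1/\theta$ lies in weak $L^2$ of the phase space, we can integrate this estimate along a path of forces; a related averaging of the grazing singularity appears in \cite{KL2}. The result is a stability estimate with exactly the loss that Yudovich's argument \cite{Yd} can absorb.

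Section 2 contains the a priori estimates and the main results. In Section 3 we study the trajectories near the wall. Section 4 proves stability for the Vlasov equation, and Section 5 proves uniqueness.

\section{A Priori Estimates and Main Results}
We write $\|\cdot\|_q$ for the norm of $L^q(\O)$, and $H$ for the closure in $L^2(\O)$ of the divergence free fields in $C_c^\infty(\O)$. The curvature $\kappa$ of $\partial\O$ is positive on convex arcs. We call $\O$ \emph{of finite type} if $\partial\O$ is $C^\infty$ and $\kappa$ has no zero of infinite order. Every bounded analytic domain is of finite type. We assume this property throughout, and we assume
\begin{equation}\label{data}
u_0\in H,\qquad 0\le f_0\in L^\infty(\O\times\R^2),\qquad f_0=0\ \text{ for }|v|>R_0 .
\end{equation}

The change of variables
\begin{equation}\label{change}
\hat t=1-e^{-t},\qquad \hat v=e^tv,\qquad g=e^{-2t}f,\qquad E=e^{2t}u
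\end{equation}
preserves $f\,dv=g\,d\hat v$ and removes the friction. Dropping the hats, the kinetic equation becomes
\begin{equation}\label{lin}
g_t+v\cdot\nabla_xg+E\cdot\nabla_vg=0,\qquad g(0)=g^{in},
\end{equation}
with specular reflection. By a solution we mean $g\in L^\infty(0,T;L^1\cap L^\infty)$ such that
\[
\int_0^T\!\!\iint g\,(\varphi_t+v\cdot\nabla_x\varphi+E\cdot\nabla_v\varphi)+\iint g^{in}\varphi(0)=0
\]
for all $\varphi\in C^1_c([0,T)\times\overline\O\times\R^2)$ with $\varphi(t,x,v)=\varphi(t,x,v^*)$ on $\partial\O$. For smooth $E$, the reflected flow is defined almost everywhere and preserves Lebesgue measure, and transporting $g^{in}$ by it gives a solution; see \cite{BP}.

\begin{Lemma}\label{Llin}
For $E\in L^1(0,T;H^1_0)$ and $g^{in}\in L^1\cap L^\infty$, \eqref{lin} has exactly one solution. If $E^n\to E$ in $L^1(0,T;H^1_0)$, then $g^n(t)\rightharpoonup g(t)$ weakly star in $L^\infty$ for every $t$.
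\end{Lemma}
\begin{proof}
We use Mischler's trace theorem \cite{M}. If $E\in L^1(0,T;W^{1,1})$, a bounded distributional solution $g$ belongs to $C([0,T];L^1_{loc})$ and has a bounded trace $\gamma g$ satisfying Green's formula. Moreover $\beta(g)$ is a solution with trace $\beta(\gamma g)$ for every $\beta\in C^1$.

Let $g$ be the difference of two solutions. The weak formulation makes $\gamma g$ invariant under $v\mapsto v^*$, so $g^2$ is again a solution. Testing with a cutoff $\chi(|v|/L)$ gives
\[
\iint g^2(t)\chi\le\frac CL\int_0^t\|E\|_2\Big\|\int_{L<|v|<2L}g^2dv\Big\|_2
\le C\int_0^t\|E\|_2\Big(\iint_{|v|>L}|g|\Big)^{1/2},
\]
which tends to zero as $L\to\infty$. This proves uniqueness. Existence and convergence follow by weak compactness, starting from smooth fields, because $\|g(t)\|_{L^q}\le\|g^{in}\|_{L^q}$.
\end{proof}

Put $\rho=\int f\,dv$, $j=\int vf\,dv$ and $M_k=\iint|v|^kf$. The following bounds are those of \cite{H}.

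\begin{Lemma}\label{Lmom}
Let $u\in L^2(0,T;H_0^1)$, and let $f$ solve the kinetic equation with $f_0$ as in \eqref{data}. Then $\rho,j\in L^\infty(0,T;L^q)$ for all $q<\infty$, and $f=0$ for $|v|>R_0+\|u\|_{L^1(0,T;L^\infty)}$.
\end{Lemma}
\begin{proof}
By Lemma \ref{Llin} we may assume that $u$ is smooth. The support bound follows from the characteristics. Since $0\le f\le e^{2T}\|f_0\|_{L^\infty}$, we have
\[
\int|v|^lf\,dv\le C\Big(\int|v|^kf\,dv\Big)^{\frac{l+2}{k+2}},\qquad 0\le l\le k .
\]
Hence $M_k'\le C\|u\|_{k+2}M_k^{(k+1)/(k+2)}$. Thus every $M_k$ is bounded, and the cases $l=0,1$ give the claim.
\end{proof}

We can now state the main theorem.

\begin{Theorem}\label{T1}
Let $\O\subset\R^2$ be a bounded domain of finite type, and assume \eqref{data}. For every $T>0$, the problem \eqref{1.1}-\eqref{1.3} has exactly one weak solution. It satisfies
\begin{equation}\label{reg}
u\in C([0,T];H),\qquad t^{1/2}\|u(t)\|_\infty+t\|\nabla u(t)\|_\infty\le C,
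\end{equation}
and $f$ has bounded support.

If $(u_0^n,f_0^n)$ satisfy \eqref{data} with the same $R_0$, $u^n_0\to u_0$ in $H$ and $f_0^n\rightharpoonup f_0$ weakly star in $L^\infty$, then $u^n\to u$ in $C([0,T];H)$ and $f^n\rightharpoonup f$ weakly star.
\end{Theorem}

Weak solutions are understood in the following sense. No energy inequality is required.

\begin{Definition}
A pair $(u,f)$ is a weak solution of \eqref{1.1}-\eqref{1.3} if
\begin{itemize}
\item $u\in L^\infty(0,T;H)\cap L^2(0,T;H_0^1)$;
\item $f\ge0$ is bounded and $(1+|v|^2)f\in L^\infty(0,T;L^1)$;
\item the fluid equation holds, with datum $u_0$, against divergence free test fields in $C_c^\infty([0,T)\times\O)$;
\item the kinetic equation holds, with datum $f_0$, against the test functions used for \eqref{lin}.
\end{itemize}
\end{Definition}

Theorem \ref{T1} will follow from a stability theorem for the linear equation. It concerns forces that satisfy
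\begin{equation}\label{E}
E|_{\partial\O}=0,\qquad t^{1/2}\|E(t)\|_\infty+t\|\nabla E(t)\|_\infty\le\Lambda .
\end{equation}

\begin{Theorem}\label{T2}
Given $\Lambda$ and $R$, there are $T_0,C>0$, depending only on $\O,\Lambda,R$, with the following property. Let $T\le T_0$ and let $E_0,E_1\in L^1(0,T;H_0^1)$ satisfy \eqref{E}. Let $g_0,g_1$ be the solutions of \eqref{lin} with the same datum $g^{in}$, which vanishes for $|v|>R$. Let $q\ge8$ and $1/\bar q=1/2-2/q$. Then for $t<T$, and for a function $\psi_0$ and a vector field $\psi$ in $W_0^{1,\bar q}(\O)$,
\begin{multline}\label{stab}
\Big|\iint(g_1-g_0)(t)\,(\psi_0(x)+\psi(x)\cdot v)\,dx\,dv\Big|\\
\le Cq\,\|g^{in}\|_{L^\infty}\big(t\|\nabla\psi_0\|_{\bar q}+\|\nabla\psi\|_{\bar q}\big)\int_0^t\|\nabla(E_1-E_0)\|_2\,dt' .
\end{multline}
\end{Theorem}

\begin{Remark}
The proof uses both the finite type condition and the bound on the initial velocities. We make no claim about flat points of infinite order, or about data with only finitely many moments as in \cite{Y}.
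\end{Remark}

\section{The Trajectories near the Wall}
In this section $E$ is smooth and satisfies \eqref{E}, and $T\le T_0\le1$. The constants in $\ls$, $\sim$ and $O(\cdot)$ depend only on $\O,\Lambda,R$. We decrease $T_0$ finitely many times without comment.

A \emph{trajectory} is a curve $X:[0,T]\to\overline\O$ with $X(0)\in\O$ and $|\dot X(0)|\le R$, which solves $\ddot X=E(t,X)$ except at finitely many \emph{contacts} $0<t_1<\dots<t_N<T$. These are the times in $(0,T)$ when $X\in\partial\O$, and at them $V=\dot X$ is reflected. Let $\theta_i\ge0$ be the normal speed at $t_i$, and put
\[
\theta=\min(1,\theta_1,\dots,\theta_N).
\]

\subsection{The flights}
Since $|V|\le R+2\Lambda$, a trajectory with $N\ge1$ stays within $O(T)$ of a boundary point. Write $X=\gamma(s)-r\nu(s)$, where $s$ is arclength and $r\geq0$ is the distance to the wall. By compactness we may assume that $s$ stays in an arc on which
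\[
|s|\le1,\qquad \kappa(s)=s^m\kappa_0(s),\qquad |\kappa_0|\sim1,
\]
where $m\ge0$ and the smooth function $\kappa_0$ come from a finite list. If $m=0$, we place the origin outside the arc. With $h=1-\kappa r$ and $p=h^2\dot s$, the equations of motion are
\begin{equation}\label{ode}
\dot s=\frac p{h^2},\qquad \dot p=-\frac{\kappa'rp^2}{h^3}+hE\cdot\gamma',\qquad \ddot r=-\frac{\kappa p^2}{h^3}-E\cdot\nu .
\end{equation}
At a contact only $\dot r$ changes sign. Put $\omega(t)=\min(t,T-t)$. Since $|E|\le\Lambda r/t$,
\begin{equation}\label{model}
|\ddot r+\kappa(s)p^2|+|\dot p|\ls\frac r\omega,\qquad \dot s=p\,(1+O(r)),\qquad |p|\ls1 .
\end{equation}
Sections 3.1-3.3 use only \eqref{model}. These relations are invariant under reversal of time and under reversal of the orientation of the wall.

We write $s_i=s(t_i)$, $p_i=p(t_i)$ and $\kappa_i=\kappa(s_i)$. To the \emph{flight} $[t_i,t_{i+1}]$ we attach
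\[
\tau_i=t_{i+1}-t_i,\qquad L_i=s_{i+1}-s_i,\qquad
\alpha_i=\int_{t_i}^{t_{i+1}}\frac{\min(t-t_i,t_{i+1}-t)}{\omega(t)}\,dt,
\]
\[
A_i=\int_{s_i}^{s_{i+1}}\kappa\,\frac{s_{i+1}-s}{L_i}\,ds,\qquad
B_i=\int_{s_i}^{s_{i+1}}\kappa\,\frac{s-s_i}{L_i}\,ds,\qquad
K_i=\int_{s_i}^{s_{i+1}}|\kappa|\,ds .
\]
Observe that $\tau_i^2/4\le\alpha_i\le\tau_i$.

\begin{Lemma}\label{Lfl}
Let $N\ge2$, $I=[t_1/2,(t_N+T)/2]$ and $P=\max_I|p|$. For a suitable orientation, $p\sim\dot s\sim P>0$ and $|\dot r|\ls P$ on $I$. Moreover:
\begin{enumerate}
\item[(i)] $p_{i+1}=p_i(1+O(\alpha_i))$, $L_i=p_i\tau_i(1+O(\alpha_i))$, and
\[
\theta_i=p_i(A_i+O(\alpha_iK_i)),\qquad \theta_{i+1}=p_i(B_i+O(\alpha_iK_i)).
\]
\item[(ii)] If $\kappa\ge0$ along a flight, then $\theta_i\sim\theta_{i+1}\sim PK_i$. At most one contact has $\kappa_i\le0$.
\item[(iii)] Suppose that $\kappa\ge0$ along a subinterval of $I$ which has $t_i$ as an endpoint and no contact in its interior. Then $\theta_i\gs PK$, where $K$ is the integral of $\kappa$ over the corresponding arc.
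\item[(iv)] If $s_i<0<s_{i+1}$ and $\kappa_i>0>\kappa_{i+1}$, then $s_{i+1}\ls|s_i|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mu=\max_I|\dot r|$. On $I$, the distance from $t$ to the nearest contact is at most $\omega(t)$, so $r/\omega\le\mu$. The function $|\dot r|$ is continuous and vanishes somewhere in $(t_1,t_2)$. Hence $\mu\ls T(P^2+\mu)$, and therefore $\mu\ls TP^2$. In particular $P>0$ and $|\dot p|\ls TP$, which proves the first assertion.

Let $\mu_i$ be the maximum of $|\dot r|$ on the flight. Then $\int r/\omega\le\alpha_i\mu_i$ there, so $\mu_i\ls PK_i$ and $r\ls\tau_i^2\ls\alpha_i$. Thus $p$ and $\dot s$ both equal $p_i(1+O(\alpha_i))$ on the flight. Now (i) follows by changing the variable from $t$ to $s$ in
\[
\theta_i=-\int_{t_i}^{t_{i+1}}\ddot r\,\frac{t_{i+1}-t}{\tau_i}\,dt,\qquad
\theta_{i+1}=-\int_{t_i}^{t_{i+1}}\ddot r\,\frac{t-t_i}{\tau_i}\,dt .
\]

The integral of $|s|^m$ over an interval is comparable to its integral over any subinterval of comparable length. So if $\kappa$ has one sign along the flight, then $A_i$ and $B_i$ have that sign and size $\sim K_i$. A flight with $\kappa\le0$ would thus have $\theta_i<0$, which is impossible. Since $\{\kappa\le0\}$ is connected in our arc, (ii) follows. In (iv), if $s_{i+1}/|s_i|$ were larger than a suitable constant, then $-B_i\gs K_i$ and $\theta_{i+1}<0$.

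For (iii), let $\tau$ be the length of the subinterval, and consider its half adjacent to $t_i$. There $|t-t_i|\le\omega(t)$. Hence $|\dot r|$ and $|\ddot r+\kappa p^2|$ are both $O(\theta_i+PK)$. At the midpoint we obtain, with some $c\sim1$,
\[
0\le r/\tau\le\theta_i/2-cPK+O(\tau)(\theta_i+PK),
\]
and (iii) follows.
\end{proof}

\subsection{The Jacobi equation along a convex arc}
For contacts with $\theta_i>0$ put $c_i=2\kappa_ip_i^2/\theta_i$. A solution of the \emph{Jacobi equation} is a continuous function $J$, affine between contacts, with
\begin{equation}\label{jac}
\dot J(t_i+)-\dot J(t_i-)=-c_iJ(t_i).
\end{equation}
Let $G(\cdot,t')$ be the solution with $J(t')=0$ and $\dot J(t')=1$. Wronskians are constant, so $G(t,t')=-G(t',t)$. Comparing values at $t_i$ and $t_{i+1}$, we see that every solution satisfies
\begin{equation}\label{rep}
\tau_iJ=J(t_{i+1})\,G(\cdot,t_i)-J(t_i)\,G(\cdot,t_{i+1}).
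\end{equation}

In this subsection we are in the situation of Lemma \ref{Lfl}, with $\kappa_0>0$. We consider an interval $[t_0,t_{n+1}]\subset I$ on which $s\ge0$. The contacts in its interior are renumbered $t_1<\dots<t_n$. The endpoints need not be contacts, but we still use the notation $s_0,s_{n+1},\tau_0,\tau_n,L_0,L_n$. By Lemma \ref{Lfl}, for $1\le i\le n$,
\begin{equation}\label{two}
\theta_i\gs PL_{i-1}s_i^m,\qquad \theta_i\gs PL_is_{i+1}^m .
\end{equation}
The two sides are comparable in the first inequality if $i\ge2$, and in the second if $i\le n-1$. It follows that
\begin{equation}\label{adj}
c_i(\tau_{i-1}+\tau_i)\ls1,\qquad \tau_i\ls\tau_{i-1}\ \ (i\ge2),\qquad \tau_{i-1}\ls\tau_i\ \ (i\le n-1).
\end{equation}
For the last bound, use \eqref{two} if $s_{i+1}\le2s_i$, and $L_i\ge s_i\ge L_{i-1}$ otherwise. In particular $s_{i+1}\sim s_i$ for $i\ge2$.

The values $x_i=(-1)^iJ(t_i)$ of a solution satisfy, for $2\le i\le n-1$,
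\begin{equation}\label{rec}
(\mathcal Lx)_i:=\frac{x_{i+1}+x_i}{\tau_i}+\frac{x_i+x_{i-1}}{\tau_{i-1}}-c_ix_i=0 .
\end{equation}
We construct a positive approximate solution. For $n\ge2$ put $\zeta=\kappa^{-2/3}$, $\zeta_i=\zeta(s_i)$, and
\[
a_i=\zeta_i\theta_i,\quad \sigma_i=(s_2/s_i)^{m/3}\quad(2\le i\le n),\qquad a_1=a_2,\quad\sigma_1=1 .
\]
Let also $d_i=\min(i,n-i)$.

\begin{Lemma}\label{Lad}
We have $a_i\sim a_1\sigma_i$ for $1\le i\le n$, and $\tau_i\sim\tau_1\sigma_i^2$ for $1\le i\le n-1$. Moreover
\[
|(\mathcal La)_i|\le\beta_i\frac{a_i}{\tau_i}\quad(2\le i\le n-1),\qquad\text{where }\ \sum_id_i\beta_i\ls1 .
\]
\end{Lemma}
\begin{proof}
\emph{Step 1: the size of the flights.} Let $2\le i\le n-1$ and $\epsilon_i=L_i/s_i\ls1$. By Lemma \ref{Lfl},
\begin{equation}\label{ratio}
\log(\theta_{i+1}/\theta_i)=\log(B_i/A_i)+O(\alpha_i),\qquad L_i\sim\theta_i/(Ps_i^m).
\end{equation}
The quotient $B_i/A_i$ is at most $\max\kappa/\min\kappa\le(s_{i+1}/s_i)^me^{O(L_i)}$, where the extrema are taken over the flight. Since $\sum(\alpha_i+L_i)\ls1$, we deduce $L_k\ls L_i$ for $1\le i\le k\le n-1$. Therefore
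\[
s_i\ge L_1+\dots+L_{i-1}\gs iL_i,\qquad\text{that is,}\qquad\epsilon_i\ls1/i .
\]

We have $|\kappa^{(l)}|\ls\kappa/s^l$ for $l\le3$. Taylor's formula gives
\[
A_i=\tfrac12L_i\big(\kappa_i+\tfrac13L_i\kappa'(s_i)+O(\kappa_i\epsilon_i^2)\big),\qquad
B_i=\tfrac12L_i\big(\kappa_i+\tfrac23L_i\kappa'(s_i)+O(\kappa_i\epsilon_i^2)\big).
\]
Since $A_i\sim B_i$, it follows that $\log(B_i/A_i)=\frac13\log(\kappa_{i+1}/\kappa_i)+O(\epsilon_i^2)$. The errors are summable, so \eqref{ratio} gives $\theta_i\sim\theta_2/\sigma_i$ for $2\le i\le n$. The formulas for $a_i$ and $\tau_i$ follow.

\emph{Step 2: the residual.} For $2\le i\le n-1$, let $y''=-\kappa$ on $[s_i,s_{i+1}]$, with $y=0$ at both ends. Then $y'(s_i)=A_i$ and $y'(s_{i+1})=-B_i$. Put $Z=\zeta y'-\frac12\zeta'y$. Because $\frac32\zeta'\kappa+\zeta\kappa'=0$,
\[
Z'=\tfrac12\zeta'y'-\zeta\kappa-\tfrac12\zeta''y,\qquad Z''=-\tfrac12\zeta'''y=O(\zeta_i\kappa_i\epsilon_i^3/L_i).
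\]
Comparing the mean slope of $Z$ with its slope at each end, we find
\begin{align*}
\frac{\zeta_iA_i+\zeta_{i+1}B_i}{L_i}&=\zeta_i\kappa_i-\tfrac12\zeta'(s_i)A_i+O(\zeta_i\kappa_i\epsilon_i^3)\\
&=\zeta_{i+1}\kappa_{i+1}+\tfrac12\zeta'(s_{i+1})B_i+O(\zeta_i\kappa_i\epsilon_i^3).
\end{align*}
By Lemma \ref{Lfl}(i), $(a_i+a_{i+1})/\tau_i$ equals the left side multiplied by $p_i^2(1+O(\alpha_i))$.

For $i\ge3$, use the first line on flight $i$ and the second on flight $i-1$. Since $c_ia_i=2p_i^2\zeta_i\kappa_i$,
\[
(\mathcal La)_i=\tfrac12p_i^2\zeta'(s_i)(B_{i-1}-A_i)+O\big(P^2\zeta_i\kappa_i(i^{-3}+\alpha_{i-1}+\alpha_i)\big).
\]
Both $A_i$ and $B_{i-1}$ equal $(\theta_i/p_i)(1+O(\alpha_{i-1}+\alpha_i))$. Also $|\zeta'(s_i)|A_i\ls\zeta_i\kappa_i$ and $P^2\zeta_i\kappa_i\sim a_i/\tau_i$. So we may take
\[
\beta_i=C(i^{-3}+\alpha_{i-1}+\alpha_i).
\]
This choice also works for $i=2$, by \eqref{adj}.

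\emph{Step 3: summability.} It suffices to show that $d_i\alpha_i\ls\tau_i$ for $1\le i\le n-1$. This is clear if $d_i=1$. Otherwise, each of the $d_i-1$ flights before flight $i$ lasts $\gs\tau_i$. Along the $d_i-1$ flights after it we have $s\le s_i+O(iL_i)\ls s_i$, so each of them lasts $\sim\tau_i$ by Step 1. Hence $\omega\gs d_i\tau_i$ on flight $i$, and $\alpha_i\ls\tau_i/d_i$.
\end{proof}

Define $\ell=(\theta_1/P)^{1/(m+1)}$ if $n\ge1$, and $\ell=1$ if $n=0$. Put
\[
U(t)=\max(1,|s(t)|/\ell)^{m/3}.
\]
Then
\begin{equation}\label{ell}
\theta^{1/(m+1)}\ls\ell\ls1,\qquad 1\le U\ls\ell^{-m/3}.
\end{equation}

\begin{Lemma}\label{LG}
For $t_0\le t'\le t\le t_{n+1}$,
\begin{equation}\label{G1}
|G(t,t')|\ls(t-t')\,U(t)/U(t').
\end{equation}
Suppose in addition that $s(t_0)=0$. Then $s_1\ls\ell$ if $n\ge1$. The solutions $\mathcal S$ and $\mathcal C$ with data $(J,\dot J)=(0,1)$ and $(1,0)$ at $t_0$ satisfy
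\begin{equation}\label{G2}
|\mathcal S(t)|\ls|t-t_0|U(t),\qquad |\mathcal C(t)|\ls(1+P|t-t_0|/\ell)\,U(t).
\end{equation}
\end{Lemma}
\begin{proof}
\emph{Step 1: contact times.} Let $1\le i<l\le n$ and $J=G(\cdot,t_i)$. Put
\[
z_k=\frac{x_k}{a_k},\qquad D_k=\frac{a_ka_{k+1}}{\tau_k}(z_{k+1}-z_k).
\]
Then $z_i=0$ and $|D_i|=a_i$, and \eqref{rec} gives $D_k-D_{k-1}=-a_kz_k(\mathcal La)_k$. By Lemma \ref{Lad}, $a_ka_{k+1}/\tau_k\sim\Gamma:=a_1^2/\tau_1$. Summing twice, we get
\[
|z_l|\le C(l-i)\frac{a_i}\Gamma+C\sum_{i<k<l}(l-k)\beta_k|z_k| .
\]

Iterate this inequality. We obtain a sum over chains $i<k_1<\dots<k_b<l$. Each term is $Ca_i/\Gamma$ times $\prod C\beta_{k_\iota}$ times the product of the $b+1$ gaps of the chain. Bound a largest gap by $l-i$. Assign every other gap to its endpoint $k$ on the side of the largest gap. This uses each $k_\iota$ once, and the gap assigned to $k$ is at most $\min(k-i,l-k)\le d_k$. Hence
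\[
|z_l|\le C(l-i)\frac{a_i}\Gamma\prod_k(1+Cd_k\beta_k)\ls(l-i)\frac{a_i}\Gamma,
\]
that is,
\begin{equation}\label{node}
|G(t_l,t_i)|\ls(l-i)\,\tau_1\sigma_i\sigma_l .
\end{equation}

\emph{Step 2: general times.} If at most one contact lies between $t'$ and $t$, then \eqref{adj} gives $|G(t,t')|\ls t-t'$. Otherwise $t'\in[t_{i-1},t_i]$ and $t\in[t_l,t_{l+1}]$ with $1\le i<l\le n$. Let $J=G(\cdot,t')$. By \eqref{adj},
\[
|J(t_i)|+|J(t_{i+1})|\ls\tau_i,\qquad |J(t)|\ls|J(t_{l-1})|+|J(t_l)|.
\]
Thus \eqref{rep} and \eqref{node} give $|J(t)|\ls(l-i)\tau_1\sigma_i\sigma_l$. On the other hand $t-t'\gs(l-i)\tau_1\sigma_l^2$. Hence
\[
|G(t,t')|\ls(t-t')\frac{\sigma_i}{\sigma_l}\le(t-t')\Big(\frac{\max(s(t),s_2)}{\max(s(t'),s_2)}\Big)^{m/3}.
\]
Since $\theta_1\sim PL_1s_2^m$, we have $\ell\ls s_2$, and \eqref{G1} follows.

\emph{Step 3.} Let $s(t_0)=0$. The bound on $\mathcal S$ is a case of \eqref{G1}. By \eqref{two}, $\theta_1\gs Ps_1^{m+1}$. So $s_1\ls\ell$ and $c_1\ls P/\ell$, which bounds $\mathcal C$ up to the second contact. If $n\ge2$, then $\ell\ls s_2=L_0+L_1\ls P\tau_1$, and $|\mathcal C(t_1)|+|\mathcal C(t_2)|\ls1$. Now \eqref{rep} with $i=1$ and \eqref{G1} bound $\mathcal C$ for $t\ge t_2$.
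\end{proof}

\subsection{Crossing a zero of the curvature}
We return to the original numbering of the contacts.

\begin{Proposition}\label{PG}
If $\theta>0$, there is a nondecreasing function $W$ on $[0,T]$ with $1\le W\ls1/\theta$ such that
\begin{equation}\label{GW}
|G(t,t')|\ls(t-t')\,W(t)/W(t'),\qquad 0\le t'\le t\le T .
\end{equation}
\end{Proposition}
\begin{proof}
If $N=1$, then $|c_1|\ls1/\theta$, and we take $W=1$ up to $t_1$ and $W=1/\theta$ afterwards. Let $N\ge2$. The statement is invariant under time reversal, on replacing $W(t)$ by $W(T)/W(T-t)$. It also suffices to prove it on $I$ and to extend $W$ by constants. Indeed, $G$ is affine in each variable on $[0,t_1]$ and on $[t_N,T]$, and $I$ contains half of each of these intervals.

If $s$ does not vanish in the interior of $I$, then $\kappa>0$ there by Lemma \ref{Lfl}(ii). After a possible time reversal, \eqref{G1} and \eqref{ell} give the result.

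Otherwise $m\ge1$, and $s(t_0)=0$ at a single interior time $t_0$. A contact at $t_0$ has $c_i=0$ and does not affect $G$. With $\mathcal S,\mathcal C$ normalized at $t_0$,
\begin{equation}\label{cross}
G(t,t')=\mathcal S(t)\,\mathcal C(t')-\mathcal C(t)\,\mathcal S(t').
\end{equation}

\emph{Case 1: no contact has $\kappa_i<0$.} Each side of $t_0$ is either convex or free of contacts. Lemma \ref{LG} applies on the right, and on the left after time reversal; it is trivial on a side without contacts. Let $\ell_\pm,U_\pm$ be the corresponding quantities, and let $\ell_*=\min(1,\ell_-,\ell_+)$. For $t'\le t_0\le t$, \eqref{G2} and \eqref{cross} give
\[
|G(t,t')|\ls(t-t')\,U_-(t')\,U_+(t)/\ell_* .
\]
With $\overline U=\max U_-$, take $W=\overline U/U_-$ up to $t_0$, and $W=\overline U\,U_+/\ell_*$ afterwards. Then \eqref{GW} holds across $t_0$, and it holds on each side by \eqref{G1}. By \eqref{ell},
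\[
W\ls\ell_*^{-1-2m/3}\le\ell_*^{-(m+1)}\ls1/\theta .
\]

\emph{Case 2: some contact has $\kappa_i<0$.} By Lemma \ref{Lfl}(ii), all the other contacts have $\kappa_i>0$. After a possible time reversal, we have $s_{N-1}<0<s_N$ and $\kappa_N<0$. Let $\ell$ and $U$ be the quantities of Lemma \ref{LG} for the left side, and set $U=1$ on the right side. By Lemmas \ref{Lfl}(iv) and \ref{LG}, $s_N\ls|s_{N-1}|\ls\ell$. Together with \eqref{ell}, this gives
\begin{equation}\label{conc}
P(t_N-t_0)\ls\ell,\qquad 1+|c_N|+1/\ell\ls\ell^m/\theta .
\end{equation}

On $[t_0,t_N]$ we have $\mathcal S=t-t_0$ and $\mathcal C=1$. So \eqref{G1}, \eqref{G2}, \eqref{cross} and \eqref{conc} give
\[
|G(t,t')|\ls(t-t')\,U(t')/U(t)\qquad(t'\le t\le t_N).
\]
For $t'<t_N$, the slope of $G(\cdot,t')$ just before $t_N$ is either $1$ or $\mathcal C(t')$, and so it is $O(U(t')/\ell)$. By \eqref{jac} and \eqref{conc},
\[
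|G(t,t')|\ls(t-t')\,U(t')\,\ell^m/\theta\qquad(t'\le t_N\le t).
\]
With $\overline U=\max U$, take $W=\overline U/U$ up to $t_N$, and $W=\overline U\max(1,\ell^m/\theta)$ afterwards. Then \eqref{GW} holds, and $W\ls\ell^{2m/3}/\theta\ls1/\theta$.
\end{proof}

\subsection{Variation of the force}
Let $E_0,E_1$ be smooth and satisfy \eqref{E}. For $\lambda\in[0,1]$ put $E_\lambda=E_0+\lambda(E_1-E_0)$. Fix the initial point $(X(0),V(0))$, and write $\delta=\partial_\lambda$.

\begin{Proposition}\label{PV}
Suppose that the trajectory for $E_\lambda$ has $\theta>0$, and that $t<T$ is not a contact. Put $e(t)=|E_1-E_0|(t,X(t))$. Then
\[
\frac{|\delta X(t)|}t+{\rm dist}(X(t),\partial\O)\,|\delta V(t)|\ls\frac1\theta\int_0^te\,dt' .
\]
\end{Proposition}
\begin{proof}
The contacts are transversal, so the derivatives exist. If $N=0$, apply Gronwall's inequality to $|\delta V|+|\delta X|/t$.

Let $N\ge1$, and put $\xi=|\delta r|+|\delta s|$. Differentiating \eqref{ode}, we find between contacts
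\begin{equation}\label{var}
|\delta\dot s|\ls|\delta p|+\xi,\qquad |\delta\dot p|+|\delta\ddot r|\ls|\delta p|+\xi/t+e .
\end{equation}
The functions $\delta s$ and $\delta p$ are continuous at contacts, because $\dot s$ and $\dot p$ are. At a contact $\ddot r=-\kappa_ip_i^2$ and $\delta t_i=\delta r(t_i-)/\theta_i$. Differentiating the reflection law gives
\[
\delta r(t_i+)=-\delta r(t_i-),\qquad \delta\dot r(t_i+)=-\delta\dot r(t_i-)+c_i\,\delta r(t_i-).
\]
Thus the function $J$, equal to $(-1)^i\delta r$ after the $i$th contact, is continuous, satisfies \eqref{jac} and has zero initial data. Therefore
\[
|\delta r(t)|\le\int_0^t|G(t,t')|\,|\delta\ddot r(t')|\,dt',
\]
where $\delta\ddot r$ is the derivative between contacts.

Let $\mathcal M=(|\delta p|+\xi/t)/W$. Since $W\ge1$ is nondecreasing, \eqref{GW} and \eqref{var} give $\mathcal M(t)\ls\int_0^t(\mathcal M+e)$. Hence $\mathcal M(t)\ls\int_0^te$, and so
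\begin{equation}\label{var2}
|\delta p(t)|+\frac{\xi(t)}t+\int_0^t|\delta\ddot r|\,dt'\ls\frac1\theta\int_0^te\,dt' .
\end{equation}

It remains to bound $r\,\delta\dot r$. Before the first contact this follows from \eqref{var2}. If $t_i$ is the last contact before $t$, then $r(t)\ls t-t_i$ and
\[
|\delta\dot r(t)|\le\frac{|J(t)|+|J(t_i)|}{t-t_i}+\int_{t_i}^t|\delta\ddot r|\,dt' .
\]
So \eqref{var2} gives the bound in this case too.
\end{proof}

\section{Stability of the Vlasov Equation}
Here we prove Theorem \ref{T2}. Cut off $E_0$ and $E_1$ near $\partial\O$ and near $t=0$, and mollify them. Since $|E_k|\le\Lambda\,{\rm dist}(x,\partial\O)/t$, this preserves \eqref{E} up to a constant factor. The approximations converge in $L^1(0,T;H_0^1)$. By Lemma \ref{Llin} and density, we may therefore assume that $E_0,E_1,\psi_0,\psi$ are smooth and vanish near $\partial\O$. In particular, the motion is rectilinear near the wall.

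Let $z\in\mathcal D:=\O\times\{|v|\le R\}$ denote the initial point, and let $(X^\lambda,V^\lambda)$ be the trajectory for $E_\lambda$.

\subsection{Tangential contacts}
We first note that contacts do not accumulate. (For free billiards this goes back to \cite{Ha,MS}.) Suppose that $t_i\uparrow t_*$, and apply Section 3 on $[0,T']$ with $T'\uparrow t_*$. By Lemma \ref{Lfl}, $s$ is monotone after the first contact, and all but finitely many contacts lie on one convex side of the origin. If $|s|$ increases there, Lemma \ref{Lad} gives $\tau_i\gs\tau_1s_2^{2m/3}$, in the numbering of Section 3.2. If $|s|$ decreases, the same lemma in reversed time shows that each flight lasts at least a fixed fraction of the first one. In both cases the $\tau_i$ are bounded below, a contradiction.

\begin{Lemma}\label{Lac}
For almost every $z\in\mathcal D$ the following hold. The trajectory exists for all $\lambda\in[0,1]$. It has $\theta>0$ except for countably many $\lambda$. For each $t<T$, the function
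\[
\lambda\mapsto\psi_0(X^\lambda(t))+\psi(X^\lambda(t))\cdot V^\lambda(t)
\]
is continuous.
\end{Lemma}
\begin{proof}
Consider a first tangential contact, at time $t_*$, at the point $\gamma(s)$ and with velocity $p\gamma'(s)$. The particle arrives from $\O$ along a straight line. Hence $p\ne0$ and $\kappa(s)\le0$. Followed backwards, the trajectory has finitely many contacts, all of them transversal.

If $\kappa(s)=0$, there are finitely many choices of $s$, and $z$ is locally a smooth function of $(\lambda,t_*,p)$. Countably many such maps from $\R^3$ to $\R^4$ cover all these $z$, which therefore form a null set. We discard it.

If $\kappa(s)<0$, then $z$ is locally a smooth function of $(\lambda,t_*,s,p)$. Countably many such maps from $\R^4$ to $\R^4$ cover all cases. By Sard's theorem, almost every $z$ is a regular value of all of them, and so has countably many preimages.

For such $z$, continue each exceptional trajectory straight through its tangential contact. By Lemma \ref{Lfl}(ii), all later contacts have $\kappa>0$, and so they are transversal. Near a strictly concave tangency, a nearby trajectory either misses the wall or is reflected once, through a small angle. Hence $X^\lambda(t)$ is continuous in $\lambda$, and so is $V^\lambda(t)$ when $X^\lambda(t)\in\O$. This suffices, because $\psi$ vanishes near the wall.
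\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Write $\theta=\theta^\lambda(z)$. The flow preserves measure, and the map from the time, position and velocity of a transversal contact to $z$ has Jacobian $|v\cdot\nu|$. Thus, for $\eta\le1$,
\[
|\{z\in\mathcal D:\theta^\lambda(z)<\eta\}|\le\int_0^T\!\!\int_{\partial\O}\int_{|v|\le R+2\Lambda,\ 0<v\cdot\nu<\eta}v\cdot\nu\ \ls\ \eta^2 .
\]
Define $q_*$ by $1/q_*=1/2+1/q$. Then $2-q_*=4/(q+2)$, and therefore
\begin{equation}\label{weak}
\|1/\theta^\lambda\|_{L^{q_*}(\mathcal D)}\ls(2-q_*)^{-1/q_*}\ls\sqrt q .
\end{equation}

A continuous function which is differentiable outside a countable set, with integrable derivative, is the integral of that derivative. Hence Lemma \ref{Lac} and Proposition \ref{PV} bound the left side of \eqref{stab} by
\begin{equation}\label{triple}
C\|g^{in}\|_{L^\infty}\int_0^1\!\!\int_0^t\!\!\int_{\mathcal D}\Psi(X^\lambda(t))\,\frac1{\theta^\lambda}\,|E_1-E_0|(t',X^\lambda(t'))\,dz\,dt'\,d\lambda,
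\end{equation}
where
\[
\Psi=t|\nabla\psi_0|+|\nabla\psi|+\frac{|\psi|}{{\rm dist}(\cdot,\partial\O)}.
\]

Apply H\"older's inequality in $z$, with $1/\bar q+1/q_*+1/q=1$. The flow preserves measure and the velocities are bounded. So composition with $X^\lambda(t)$ or $X^\lambda(t')$ maps $L^b(\O)$ to $L^b(\mathcal D)$, with a bound uniform in $b$. Since $2<\bar q\le4$, Hardy's inequality gives
\[
\|\Psi\|_{\bar q}\ls t\|\nabla\psi_0\|_{\bar q}+\|\nabla\psi\|_{\bar q}.
\]
The Sobolev inequality in two dimensions gives
\[
\|E_1-E_0\|_q\ls\sqrt q\,\|\nabla(E_1-E_0)\|_2.
\]
Inserting these two bounds and \eqref{weak} in \eqref{triple} proves \eqref{stab}. \qed

\section{Uniqueness in Two Dimensions}
We now prove Theorem \ref{T1}. Under \eqref{data} a weak solution exists by \cite{AB} or \cite[Theorem 2.1]{Y}. We first show that every weak solution satisfies \eqref{reg}.

\subsection{Regularity}
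By Lemma \ref{Lmom}, the force $F=j-\rho u$ belongs to $L^2(0,T;L^2)$. The classical theory of the planar Navier-Stokes equations \cite{T} then shows that $u\in C([0,T];H)$, that $u$ is a strong solution for $t>0$, and that $\|\nabla u(t)\|_2\le Ct^{-1/2}$. By the Gagliardo-Nirenberg inequality and Lemma \ref{Lmom},
\[
\|u(t)\|_b\le Ct^{-1/2+1/b},\qquad \|F(t)\|_b\le Ct^{-1/2}\qquad(2\le b<\infty).
\]

The Stokes semigroup $e^{-t\mathcal A}$ is analytic on the divergence free fields in $L^b$, for $1<b<\infty$, and its generator controls the $W^{2,b}$ norm \cite{G}. With $\mathbb P$ the Leray projection, this gives
\[
\|\nabla e^{-t\mathcal A}\mathbb P\varphi\|_{b'}\le Ct^{-1/2-1/b+1/b'}\|\varphi\|_b,\qquad b\le b'\le\infty .
\]
We use Duhamel's formula on $[t/2,t]$ twice. First, $\|u\cdot\nabla u\|_{5/3}\le\|u\|_{10}\|\nabla u\|_2\le Ct^{-9/10}$, so
\[
\|\nabla u(t)\|_8\le Ct^{-7/8}+Ct^{-9/10}\int_{t/2}^t(t-t')^{-39/40}dt'\le Ct^{-7/8}.
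\]
Next, $\|u\cdot\nabla u\|_4\le\|u\|_8\|\nabla u\|_8\le Ct^{-5/4}$, so
\[
\|\nabla u(t)\|_\infty\le Ct^{-1}+Ct^{-5/4}\int_{t/2}^t(t-t')^{-3/4}dt'\le Ct^{-1}.
\]
Finally $\|u\|_\infty^2\le C\|u\|_2\|\nabla u\|_\infty\le C/t$. This proves \eqref{reg}, and Lemma \ref{Lmom} shows that $f$ has bounded support.

\subsection{Uniqueness of solutions}
Let $(u,f)$ and $(\tilde u,\tilde f)$ be weak solutions with the same data. Put
\[
w=u-\tilde u,\qquad Y(t)=\int_0^t\|\nabla w\|_2\,dt'\le C\sqrt t .
\]
Below, the constants depend on the two solutions but not on $q$. As in \cite{HMMM}, we start from the energy identity for $w$:
\begin{equation}\label{en}
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2+\int\rho|w|^2
=-\int(w\cdot\nabla)\tilde u\cdot w+\iint(f-\tilde f)(v-\tilde u)\cdot w .
\end{equation}
The first term on the right is at most $\frac12\|\nabla w\|_2^2+C\|\nabla\tilde u\|_2^2\|w\|_2^2$.

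For the second term we use \eqref{change} and Theorem \ref{T2}, with $\psi_0=-\tilde u\cdot w$ and $\psi=e^{-t}w$. Its hypotheses hold by \eqref{reg}. By \eqref{reg} and Poincar\'e's inequality, $t\|\nabla\psi_0\|_{\bar q}\le C\|\nabla w\|_{\bar q}$. Moreover
\[
\|\nabla w\|_{\bar q}\le\|\nabla w\|_2^{1-4/q}\|\nabla w\|_\infty^{4/q}\le e^4\big(\|\nabla w\|_2+e^{-q}\|\nabla w\|_\infty\big).
\]
Thus, for $t<T_0$ and every $q\ge8$,
\[
\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C\|\nabla\tilde u\|_2^2\|w\|_2^2+Cq\Big(\|\nabla w\|_2+\frac{e^{-q}}t\Big)Y .
\]

Let $Q=\|w\|_2^2+qY^2$. Since $Y'=\|\nabla w\|_2$, Young's inequality gives
\[
Q'\le C_1\big(\|\nabla\tilde u\|_2^2+q\big)Q+Cq\,e^{-q}\,t^{-1/2},\qquad Q(0)=0 .
\]
By Gronwall's inequality, $Q(t)\le Cq\,e^{(C_1t-1)q}$. Letting $q\to\infty$, we obtain $w(t)=0$ for $t<\min(T_0,1/C_1)$. On the same interval $f=\tilde f$, by Lemma \ref{Llin}.

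Let $t_*$ be the supremum of the times up to which the solutions agree. By continuity in time they agree at $t_*$, and their common value there satisfies \eqref{data} with a larger $R_0$. If $t_*<T$, the argument above, started at $t_*$, contradicts its definition. Hence the solutions agree on $[0,T]$.

\subsection{Continuous dependence}
Since $f^n$ has bounded support, we may test the equations with $u^n$ and $|v|^2/2$. The resulting energy identity bounds $u^n$ uniformly in $L^\infty(0,T;H)\cap L^2(0,T;H_0^1)$. All the bounds in Section 5.1 are therefore uniform in $n$.

By the Aubin-Lions lemma, along a subsequence $u^n$ converges strongly in $L^2((0,T)\times\O)$ and $f^n$ converges weakly star. The limit is a weak solution with data $(u_0,f_0)$. It therefore equals $(u,f)$, and the whole sequence converges. Finally, $w^n=u^n-u$ satisfies
\[
\frac d{dt}\|w^n\|_2^2\le C\|\nabla u\|_2^2\|w^n\|_2^2+2\|F^n-F\|_2\|w^n\|_2 .
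\]
The forces $F^n$ are bounded in $L^2((0,T)\times\O)$, so the last term tends to zero in $L^1(0,T)$. Gronwall's inequality gives $w^n\to0$ in $C([0,T];H)$. This completes the proof of Theorem \ref{T1}. \qed

\begin{thebibliography}{99}
\bibitem{AB} O. Anoshchenko, A. Boutet de Monvel-Berthier, The existence of the global generalized solution of the system of equations describing suspension motion, Math. Methods Appl. Sci. 20 (1997).
\bibitem{BP} R. Beals, V. Protopopescu, Abstract time-dependent transport equations, J. Math. Anal. Appl. 121 (1987).
\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont, A. Moussa, Global existence of solutions for the coupled Vlasov and Navier-Stokes equations, Differential Integral Equations 22 (2009).
\bibitem{CI} L. Cesbron, M. Iacobelli, Global well-posedness of Vlasov-Poisson-type systems in bounded domains, Anal. PDE 16 (2023).
\bibitem{G} Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, Math. Z. 178 (1981).
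\bibitem{Ha} B. Halpern, Strange billiard tables, Trans. Amer. Math. Soc. 232 (1977).
\bibitem{H} K. Hamdache, Global existence and large time behaviour of solutions for the Vlasov-Stokes equations, Japan J. Indust. Appl. Math. 15 (1998).
\bibitem{HMMM} D. Han-Kwan, \'E. Miot, A. Moussa, I. Moyano, Uniqueness of the solution to the 2D Vlasov-Navier-Stokes system, Rev. Mat. Iberoam. 36 (2020).
\bibitem{HV} H. J. Hwang, J. J. L. Vel\'azquez, Global existence for the Vlasov-Poisson system in bounded domains, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{KL1} C. Kim, D. Lee, Decay of the Boltzmann equation with the specular boundary condition in non-convex cylindrical domains, Arch. Ration. Mech. Anal. 230 (2018).
\bibitem{KL2} C. Kim, D. Lee, H\"older regularity of the Boltzmann equation past an obstacle, arXiv:2111.07558.
\bibitem{La} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, Math. USSR Izv. 7 (1973).
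\bibitem{Li} X. Li, Sharp nonuniqueness for the Vlasov-Navier-Stokes system, arXiv:2611.18554.
\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, J. Math. Pures Appl. 86 (2006).
\bibitem{MS} R. B. Melrose, J. Sj\"ostrand, Singularities of boundary value problems I, Comm. Pure Appl. Math. 31 (1978).
\bibitem{M} S. Mischler, On the trace problem for solutions of the Vlasov equation, Comm. Partial Differential Equations 25 (2000).
\bibitem{T} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, North-Holland, 1977.
\bibitem{Y} C. Yu, Global weak solutions to the incompressible Navier-Stokes-Vlasov equations, J. Math. Pures Appl. 100 (2013). Section and theorem numbers refer to arXiv:1204.6540.
\bibitem{Yd} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
\end{thebibliography}
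\end{document}
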